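\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}
\newcommand{\stat}[2]{\bigskip\noindent{\bf #1}~~~{\it #2}\bigskip}
\newcommand{\pf}{\noindent{\bf Proof}: }

\begin{document}
\title{The inverse Floquet problem for compactified Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We prove that compactified Minkowski space $M_{2,1}$ is determined by its Floquet spectrum among Zollfrei models of the same type.
\end{abstract}

\section{Introduction}

A compact Lorentz manifold is {\it Zollfrei} if its light rays are the fibers of a circle fibration of the bundle of null directions. The basic example in dimension three is the conformal compactification $M_{2,1}$ of Minkowski space. Guillemin [G.1] developed the deformation theory of this example. As a source of conformal invariants he used the {\it Floquet operator} $U$ of Paneitz and Segal, which carries a solution of the conformal wave equation once around the universe. For $M_{2,1}$ the spectrum of $U$ is $\{i,-i\}$. Our subject is the converse, in the class ${\cal Z}$ of Zollfrei models of the same type as $M_{2,1}$ (Definition (0.1)).

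\stat{Theorem I}{A model in ${\cal Z}$ with the Floquet spectrum of $M_{2,1}$ is conformally equivalent to $M_{2,1}$. It suffices that the eigenvalues $\mu_j\neq\pm i$ of $U$ satisfy $\sum_j|\mu_j^2+1|^2<\infty$.}

The metric is only assumed to be $C^\infty$. It need not have any symmetry, and it need not be close to the standard one.

We turn to the definitions. A {\it cyclic model} consists of a metric $g$ of signature $(-,+,+)$ on $X=\R_t\times S^2$ for which the level sets of $t$ are spacelike, together with an isometry $\tau$ satisfying $t\circ\tau=t+\pi$. It describes the compact manifold $M=X/\tau$. Two models are {\it conformally equivalent} if a conformal diffeomorphism intertwines their maps $\tau$. The standard model $X_o$, whose quotient is $M_{2,1}$, is
$$g_o=-dt^2+g_{S^2},\qquad \tau_o(t,p)=(t+\pi,-p).$$

\stat{(0.1) Definition}{${\cal Z}$ is the class of cyclic models such that:\\
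(i) $\tau$ maps each null geodesic of $X$ to itself;\\
(ii) on each future directed null geodesic from a point $p$, the first conjugate point is $\tau(p)$.}

Condition (i) is the Zollfrei condition. It implies that $\tau(p)$ is the $m$th conjugate point of $p$, for an integer $m$ depending only on the model (\S 1.1), and (ii) says that $m=1$. In particular, (ii) holds along every deformation of the standard model through models satisfying (i).

The conformal wave operator is $P=-\nabla^a\nabla_a+\frac18{\rm Scal}$. Let ${\cal H}$ be the space of complex solutions of $Pu=0$ on $X$ whose Cauchy data on $\Sigma=\{t=0\}$ lie in $H^1\oplus L^2$. The Floquet operator is
$$U:{\cal H}\to{\cal H},\qquad Uu=u\circ\tau .$$
Replacing $g$ by $e^{2\phi}g$, with $\phi\circ\tau=\phi$, conjugates $U$ by $e^{\phi/2}$. So its spectrum is a conformal invariant. In the standard model, ${\cal H}$ is spanned by the functions $e^{\pm i(k+1/2)t}Y_k$, with $Y_k$ a spherical harmonic of degree $k$, and $U$ multiplies them by $\pm i$. In general $U$ need not be normal, and eigenvalues are counted with algebraic multiplicity.

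Theorem I has a consequence for inverse scattering. Let $g_{Min}$ be the Minkowski metric on $\R^{1+2}$, with time coordinate $x^0$.

\stat{Theorem II}{Let $g$ be a smooth Lorentz metric on $\R^{1+2}$ which equals $g_{Min}$ outside the ball $K=\{|x|\le\rho\}$, and for which $dx^0$ is timelike. Suppose there is a $\delta>0$ with the following property: whenever $u,u_o\in H^1_{loc}$ solve the conformal wave equations of $g$ and $g_{Min}$ and agree for $x^0<-\rho$, the difference $u-u_o$ is in $H^{2+\delta}_{loc}$ for $x^0>\rho$. Then $g$ is conformal to $F^*g_{Min}$ for a diffeomorphism $F$ equal to the identity outside $K$.}

So a perturbation whose scattered waves gain more than one derivative produces no scattered waves at all.

The closest earlier work on Theorem I is [G.1], where the Floquet operator and its determinant are studied in connection with deformations of $M_{2,1}$. Later work, such as that of Suhr [S], concerns the topology of Zollfrei manifolds. We know of no earlier theorem which recovers the conformal structure from the Floquet spectrum in the whole class ${\cal Z}$.

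As for Theorem II, Oksanen, Rakesh and Salo [O.R.S.1] proved in all dimensions that Minkowski space is determined by the responses of the Laplace--Beltrami operator to plane waves; see also [O.R.S.2]. Their rigidity proof goes through unique continuation, and uses the exact data. Stefanov and Yang [S.Y] showed that the singularities of the data determine the lens relation and light ray transforms of lower order terms. Theorem II is restricted to dimension $2+1$ and to the conformal wave operator, but it needs only the first two orders of the singularities.

The light rays cannot distinguish the models in ${\cal Z}$, because their return map is always the identity. For the same reason $U$ is a pseudodifferential operator, and its principal symbol turns out to be universal. We compute the next term and show that it has a sign.

Let $S={\rm Ric}-\frac14{\rm Scal}\,g$ be the Schouten tensor, and let
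$$C(A_1,A_2,A_3)=(\nabla_{A_1}S)(A_2,A_3)-(\nabla_{A_2}S)(A_1,A_3)$$
be the Cotton tensor. In dimension three, $C$ is conformally invariant, and it vanishes if and only if $g$ is locally conformally flat.

For $z\in T^*\Sigma-0$, let $\gamma_z$ be the future directed null geodesic with $g(\dot\gamma_z(0),\cdot)|_{T\Sigma}=z$, and define $\ell$ by $\gamma_z(\ell)=\tau\gamma_z(0)$. Write $l=\dot\gamma_z$, choose a parallel unit vector $e\perp l$, and put
$$c(s)=C(e,l,l)|_{\gamma_z(s)} .$$
Finally, let $j(\cdot,r)$ be the solution of the Jacobi equation $y''+S(l,l)y=0$ with $y(r)=0$, $y'(r)=1$.

\stat{Main Lemma}{For a model in ${\cal Z}$, the splitting of ${\cal H}$ into positive and negative frequencies puts $U$ in the form
$$\begin{pmatrix}-i-B&0\\0&i-\bar B\end{pmatrix}$$
modulo smoothing operators. Here $B$ is a classical pseudodifferential operator of order $-1$ on $\Sigma$, with principal symbol
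$$b(z)=\frac1{48}\iint_{0<r<s<\ell}c(s)\,c(r)\,j(s,r)^3\,dr\,ds .\leqno(0.2)$$
Moreover $b(z)\ge0$, with equality if and only if $c\equiv0$ along $\gamma_z$.}

The integral of $b^2$ is a non-commutative residue, so it can be read from the spectrum. Order the $\mu_j$ so that $|\mu_j^2+1|$ is non-increasing. If they are finite in number, complete the sequence with terms equal to $i$.

\stat{Corollary 1}{For every model in ${\cal Z}$,
$$\lim_{N\to\infty}\frac1{\log N}\sum_{j\le N}(\mu_j^2+1)^2=-\frac1{\pi^2}\int_{S^*\Sigma}b^2 .$$}

\stat{Corollary 2}{If this limit is zero, and in particular if $\sum|\mu_j^2+1|^2<\infty$, then $g$ is locally conformally flat.}

Theorem I follows from Corollary 2 and a global statement:

\stat{Final Lemma}{A locally conformally flat model in ${\cal Z}$ is conformally equivalent to the standard model.}

Several parts of the proof have Riemannian antecedents. The symbol $b$ is a Lorentzian counterpart of Weinstein's band invariant [W]. For Zoll surfaces that invariant was computed by Kuwabara [Ku] and Zelditch [Z.1, Z.2], and it contains a double integral like (0.2), with the normal derivative of the curvature in place of $c$. In [Z.3], a term of order $-1$ is used to recover the part of a metric of revolution which the geodesic flow does not determine. Residues are used to extract normal form coefficients from a spectrum in [G.2]. Our wave packets are a version of the parabolic equation method [B.B], in null Fermi coordinates [B.F.W]. What we add is the conformally invariant formula (0.2) for time dependent metrics, and its definiteness.

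We end with the limits of the result. We do not construct Zollfrei deformations; for that subject we refer to [G.1]. Our argument is special to dimension three. It also needs $m=1$. In a suitable parameter, $b$ is a multiple of
$$\sum_{k\neq\pm1,\pm3}\frac{|c_k|^2}{(k^2-1)(k^2-9)},$$
where the $c_k$ are the Fourier coefficients of $c$. When $m=1$ only odd $k$ occur, and every weight is positive. When $m=2$, as for the product of a Zoll surface with a circle, $k$ is even and the weights at $k=\pm2$ are negative. We leave the inverse problem for $m\ge2$ open.

\section{Classical dynamics}

\subsection{Light rays and Jacobi fields}

In dimension three the curvature tensor is given by
$$R(A_1,A_2)A_3=S(A_2,A_3)A_1-S(A_1,A_3)A_2+g(A_2,A_3)SA_1-g(A_1,A_3)SA_2 .\leqno(1.1.1)$$
A {\it null frame} along a null geodesic $\gamma$ is a parallel frame $(l,e,n)$ with $l=\dot\gamma$, $g(e,e)=1$, $g(l,n)=-1$, and all other products zero. It is determined by $e$. By (1.1.1), a field $J=\kappa n+ye+\zeta l$ with $\kappa$ constant is a Jacobi field if and only if
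$$y''+S(l,l)\,y=-\kappa S(l,e),\qquad \zeta''=2\kappa S(l,n)+yS(l,e).\leqno(1.1.2)$$
These Jacobi fields satisfy $g(J',l)=0$, so they come from variations of $\gamma$ through null geodesics.

\stat{(1.1.3) Proposition}{Assume (0.1)(i). Then the lift of $\tau$ to $T^*X-0$ maps each null bicharacteristic to itself. Each null geodesic satisfies $\tau\gamma(s)=\gamma(s+\ell)$, and each of the Jacobi fields above satisfies
$$d\tau\,J(s)=J(s+\ell)+{\rm const}\cdot l .\leqno(1.1.4)$$}

\pf The null bicharacteristics form a symplectic cone, which restriction to $\Sigma$ identifies with two copies of $T^*\Sigma-0$. The map induced by $\tau$ preserves the canonical one-form $\alpha$. By (i), and since $\tau$ preserves the time orientation, this map is multiplication by a positive function $f$. Such a map pulls $\alpha$ back to $f\alpha$, so $f=1$.

Thus $\tau$ preserves the velocity field of $\gamma$, and acts on $\gamma$ by a translation of the parameter. Differentiating $\tau\gamma_\sigma(s)=\gamma_\sigma(s+\ell(\sigma))$ along a variation through null geodesics gives (1.1.4).\qed

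\bigskip

Take $\kappa=0$. Since $d\tau\,e=\pm e$ modulo $l$, all solutions of $y''+S(l,l)y=0$ satisfy $y(s+\ell)=\pm y(s)$, with that same sign. The zeros of a non-trivial solution are simple. So their number $m$ in one period is locally constant as the solution and the geodesic vary, and hence is constant. The sign is $(-1)^m$.

From now until \S 6 the model lies in ${\cal Z}$. Then $d\tau\,e=-e+al$ for a constant $a$. After replacing $e$ by $e-\frac a2l$, we have
$$d\tau:(l,e,n)(s)\mapsto(l,-e,n)(s+\ell).$$
We call such a null frame {\it equivariant}.

\subsection{Adapted metrics}

For $\hat g=e^{2\phi}g$ one has
$$\hat\nabla_{A_1}A_2=\nabla_{A_1}A_2+d\phi(A_1)A_2+d\phi(A_2)A_1-g(A_1,A_2)\nabla\phi,$$
$$\hat S=S-\nabla^2\phi+d\phi\otimes d\phi-\tfrac12g(\nabla\phi,\nabla\phi)\,g .$$
A null geodesic acquires the affine parameter $d\hat s=e^{2\phi}ds$. The covector $g(\dot\gamma,\cdot)$, and therefore $z$, does not change.

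\stat{(1.2.1) Proposition}{Given $z$, there is a $\tau$-invariant metric in the conformal class for which $\ell=\pi$ and, in an equivariant null frame along $\gamma_z$,
$$S=n^\flat\otimes n^\flat .$$
The right side of (0.2) is the same for this metric as for $g$.}

\pf The curve $\gamma=\gamma_z$ is embedded and $\tau$-invariant, so it projects to an embedded circle in $M$. Hence any $\tau$-invariant jet along $\gamma$ is the jet of a $\tau$-invariant function $\phi$. We make four conformal changes, and drop the hats after each.

\medskip

(a) Let $y_1,y_2$ solve $y''+S(l,l)y=0$ with Wronskian one, and write $y_1+iy_2=\beta e^{i\theta}$ with $\beta>0$. We may take $\theta(0)=0$. Then $\beta$ is $\ell$-periodic, and
$$\theta'=\beta^{-2},\qquad \beta''+S(l,l)\beta=\beta^{-3}.$$
Since $m=1$, $\theta$ increases by $\pi$ in one period. Take $e^{\phi}=1/\beta$ on $\gamma$. The new affine parameter is $\theta$, and
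$$\hat S(\hat l,\hat l)=\beta^4\big(S(l,l)+\beta''/\beta\big)=1 .$$
Also $\hat c=\beta^5c$ and $\hat\jmath=j/(\beta(s)\beta(r))$, so (0.2) is unchanged.

In the remaining steps $\phi=0$ on $\gamma$. They do not alter $l$, $S(l,l)$, $j$ or $c$.

\medskip

(b) Take an equivariant null frame, and let $J=n+ye+\zeta l$ be the Jacobi field with $J(0)=n$, $J'(0)=0$. By (1.1.2) and (1.1.4),
$$y''+y=-S(l,e),\qquad y(s+\pi)=-y(s).$$
Prescribe $d\phi(e)=-y'$ and $d\phi(n)=0$. Then $\hat e=e+yl$ is parallel for $\hat g$ and equivariant, and $\hat S(l,\hat e)=S(l,e)+y+y''=0$.

\medskip

(c) Form the same Jacobi field for the new metric and frame. Now $y=0$ and $\zeta''=2S(l,n)$, and $\zeta'$ is $\pi$-periodic by (1.1.4). Prescribe $d\phi(e)=0$ and $d\phi(n)=\zeta'/2$. The frame remains parallel, $\hat S(l,e)=0$, and $\hat S(l,n)=S(l,n)-\zeta''/2=0$.

\medskip

(d) The tensor $S-n^\flat\otimes n^\flat$ along $\gamma$ is now $\tau$-invariant and has $l$ in its kernel. Take $\phi$ with $d\phi=0$ on $\gamma$ and with this tensor as its Hessian.\qed

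\bigskip

We call such a metric {\it adapted} to $z$. For an adapted metric, $j(s,r)=\sin(s-r)$ and $c(s+\pi)=-c(s)$.

\subsection{Fermi coordinates}

For an adapted metric we use the coordinates
$$(s,y,v)\mapsto\exp_{\gamma(s)}(ye+vn)$$
on a $\tau$-invariant tube about $\gamma$. In them, $\tau(s,y,v)=(s+\pi,-y,v)$. We write $O_k$ for a smooth function or tensor which vanishes to order $k$ at $y=v=0$.

\stat{(1.3.1) Proposition}{We have
$$g=-2\,ds\,dv+dy^2-y^2ds^2+O_3,\qquad g^{vv}|_{v=0}=y^2+\tfrac13c(s)y^3+O(y^4).$$}

\pf Put $w=ye+vn$. Along the geodesic $\sigma\mapsto\exp(\sigma w)$, the fields $\partial_s$, $\sigma\partial_y$, $\sigma\partial_v$ are Jacobi fields with initial data $(l,0)$, $(0,e)$, $(0,n)$. Hence, after parallel transport along this geodesic,
$$\partial_s=l-\tfrac12R(l,w)w-\tfrac16(\nabla_wR)(l,w)w+O_4,$$
$$\partial_y=e-\tfrac16R(e,w)w+O_3,\qquad\partial_v=n-\tfrac16R(n,w)w+O_3 .$$
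By (1.1.1) and (1.2.1), $R(l,w)w=-y^2n$ and $R(e,w)w=R(n,w)w=0$. This gives the first formula.

The coefficient of $y^3$ in $g_{ss}$ is
$$-\tfrac13\,g\big((\nabla_eR)(l,e)e,l\big)=-\tfrac13(\nabla_eS)(l,l).$$
This equals $-c/3$, because $(\nabla_lS)(e,l)=\frac d{ds}S(e,l)=0$. Inverting the metric gives the second formula.\qed

\section{Quantum dynamics and normal form}

\subsection{Positive and negative frequencies}

We recall the standard reduction of a wave equation to first order; see [T, Chs.~VIII, IX] and [D, \S 5.1]. Flowing along the gradient of $t$, write $g=-a^2dt^2+h_t$ with $a>0$. There are smooth families $Q(t),Q'(t)$ of classical pseudodifferential operators on $S^2$, with principal symbol $a|\xi|_{h_t}$, such that
$$P=a^{-2}(\partial_t-iQ')(\partial_t+iQ)$$
modulo a family of smoothing operators. Since $P$ is real, it also has the right factor $\partial_t-i\bar Q$, where $\bar Qu=\overline{Q\bar u}$. By G\aa rding's inequality we may add a smoothing operator to $Q$ so that $Q+\bar Q$ is invertible at $t=0$. The equations
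$$u|_\Sigma=w_++w_-,\qquad\partial_tu|_\Sigma=-iQw_++i\bar Qw_-\leqno(2.1.1)$$
then identify ${\cal H}$ with $H^1(\Sigma)\oplus H^1(\Sigma)$. The two summands correspond to the two components of the characteristic set of $P$.

\stat{(2.1.2) Proposition}{Modulo smoothing operators, $U={\rm diag}(U_+,\bar U_+)$, where $U_+$ is a classical pseudodifferential operator of order zero. A conformal change replaces $U_+$ by $e^{-\phi/2}U_+e^{\phi/2}$, modulo smoothing operators.}

\pf The off-diagonal entries are smoothing because $\tau$ preserves each component of the characteristic set. The diagonal entries are complex conjugates because $U$ is real.

Modulo smoothing operators, $U_+$ is the propagator of $\partial_t+iQ$ from $t=0$ to $t=\pi$, followed by pull-back under $\tau$. This is a classical Fourier integral operator of order zero. By (1.1.3) its canonical transformation is the identity, so it is pseudodifferential.

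For a solution of positive frequency, $w_+=u|_\Sigma$ modulo smooth functions. This gives the last statement.\qed

\subsection{The wave operator near a light ray}

Fix $z$, an adapted metric, and the coordinates of \S 1.3. Give $s,y,v$ the weights $0,1,2$, and give the corresponding derivatives the opposite weights. By (1.3.1),
$$P=2\partial_s\partial_v-\partial_y^2-y^2\partial_v^2+\sum O_3\,\partial_a\partial_b+\sum O_2\,\partial_a+O_1 .$$
Sorting the Taylor expansion by weight, we get $P=P_{-2}+P_{-1}+P_0+P_{\ge1}$, where
$$P_{-2}=2\partial_s\partial_v-\partial_y^2-y^2\partial_v^2,\qquad P_{-1}=-\tfrac13c(s)\,y^3\partial_v^2,$$
$$P_0=\alpha_1(s)\,y^4\partial_v^2+\alpha_2(s)\,y^2v\,\partial_v^2+\alpha_3(s)\,y^3\partial_y\partial_v+\alpha_4(s)\,y^2\partial_v .$$
Each of these operators commutes with $\tau$. We will not need the values of the $\alpha_i$.

Let ${\cal S}$ be the space of Schwartz functions of $(x,\lambda)\in\R^2$ supported in $1\le\lambda\le2$. Let $\chi(y,v)$ be a cutoff supported in the tube, even in $y$ and equal to one near $0$. To a {\it profile} $F\in C^\infty(\R_s;{\cal S})$ we associate the function
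$$T_\eps F=\eps^{1/2}\chi(y,v)\int e^{-i\lambda v/\eps^2}\,F\big(s,\sqrt\lambda\,y/\eps,\lambda\big)\,d\lambda .$$
The integral is a Schwartz function of $(y/\eps,v/\eps^2)$. So derivatives of $\chi$ contribute only $O(\eps^\infty)$, and on bounded intervals of $s$ we have
$$\|T_\eps F\|_{L^2}=O(\eps^2),\qquad\|P_{\ge1}T_\eps F\|_{L^2}=O(\eps^3).$$
On profiles, the operators $y$, $\partial_y$, $v$, $\partial_v$ act respectively as
$$\eps\lambda^{-1/2}x,\qquad\eps^{-1}\lambda^{1/2}\partial_x,\qquad-i\eps^2\Big(\partial_\lambda+\frac{x}{2\lambda}\partial_x\Big),\qquad-i\eps^{-2}\lambda .$$
Substitution gives the following normal form, in which $D=-i\partial_x$.

\stat{(2.2.1) Proposition}{On bounded intervals of $s$,
$$PT_\eps F=T_\eps\Big(2\lambda\eps^{-2}\big(-i\partial_s+H+\eps V_1+\eps^2V_2\big)F\Big)+O_{L^2}(\eps^3),$$
where
$$H=\tfrac12(D^2+x^2),\qquad V_1=\frac{c(s)}{6\sqrt\lambda}\,x^3,$$
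and $V_2$ is a combination of $x^4$, $x^3\partial_x$, $x^2$ and $x^2\partial_\lambda$ with coefficients depending only on $(s,\lambda)$.}

Put $\tilde V_k(s)=e^{isH}V_k(s)e^{-isH}$, and define
$$\Omega_1(s)=-i\int_0^s\tilde V_1,\qquad
\Omega_2(s)=-i\int_0^s\tilde V_2-\iint_{0<r<r'<s}\tilde V_1(r')\tilde V_1(r)\,dr\,dr' .\leqno(2.2.2)$$
For $f\in{\cal S}$, the profile
$$F_f(s)=e^{-isH}\big(1+\eps\Omega_1(s)+\eps^2\Omega_2(s)\big)f$$
solves $i\partial_sF=(H+\eps V_1+\eps^2V_2)F$ modulo $\eps^3$, with $F(0)=f$. It is the only polynomial in $\eps$ which does so, modulo $\eps^3$.

\subsection{Wave packets}

Let $u_\eps[f]\in{\cal H}$ be the exact solution with the same Cauchy data on $\Sigma$ as $T_\eps F_f$. Let $w_\eps[f]$ be its component $w_+$ in (2.1.1). Both are linear in $f$.

\stat{(2.3.1) Proposition}{Fix $f\in{\cal S}$ and let $\eps\to0$.\\
(a) If $f\ne0$, then $\|w_\eps[f]\|_{H^1}$ has a positive limit.\\
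(b) If $A$ is a classical pseudodifferential operator of integer order $q$, with principal symbol $\sigma_A$, then
$$\eps^{2q}A\,w_\eps[f]=\sigma_A(z)\,w_\eps[\lambda^qf]+o(1)\quad\mbox{in }H^1 .$$
(c) Smoothing operators map the Cauchy data of $u_\eps[f]$ to $O(\eps^\infty)$.}

\pf Near $\gamma(0)$, the surface $\Sigma$ is a graph $s=s(y,v)$ with $s(0,0)=0$. In the coordinates $(y,v)$ we have $z=-dv$.

Call a family of functions on $\Sigma$ {\it admissible} if its $H^k$ norm is $O(\eps^{2-2k})$ for every integer $k$, and {\it negligible} if this holds with $o$ in place of $O$. By interpolation, an admissible family is negligible as soon as the $o$ estimate holds for one $k$.

The families $u_\eps|_\Sigma$ and $\eps^2\partial_tu_\eps|_\Sigma$ are admissible. For $k\ge0$ this follows by differentiation. For $k<0$ one integrates by parts in $v$, using $\lambda\ge1$. This proves (c).

Let $G_\eps[f]$ be the function of $(y,v)$ obtained by applying $T_\eps$ to the constant profile $f$. Since $s(y,v)=O_1$, the difference $u_\eps[f]|_\Sigma-G_\eps[f]$ is negligible. In the variables $(y/\eps,v/\eps^2)$, and up to the cutoff and a constant factor, $G_\eps[f]$ is a fixed Schwartz function. Its Fourier transform in $(\eta,\nu)$ is supported where $\nu=-\lambda\in[-2,-1]$.

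The same dilation turns the full symbol $p$ of $A$ into $p(\eps y,\eps^2v,\eta/\eps,\nu/\eps^2)$. On that support, $\eps^{2q}$ times this symbol converges to $\lambda^q\sigma_A(z)$. The convergence is locally uniform with all derivatives, and the bounds are polynomial in $\eta$. Therefore
$$\eps^{2q}AG_\eps[f]-\sigma_A(z)G_\eps[\lambda^qf]\quad\mbox{is negligible.}\leqno(2.3.2)$$

At $\gamma(0)$ the covector $-dv=g(l,\cdot)$ is null and $l$ is future directed, so $\partial_tv=\sigma_Q(z)$. By (2.3.2), $\eps^2(\partial_t+iQ)u_\eps|_\Sigma$ is negligible. Since
$$w_+=u|_\Sigma+i(Q+\bar Q)^{-1}(\partial_t+iQ)u|_\Sigma,$$
the difference $w_\eps[f]-G_\eps[f]$ is negligible. Now (a) follows by scaling, and (b) follows from (2.3.2).\qed

\stat{(2.3.3) Proposition}{With $\Omega_k=\Omega_k(\pi)$, we have in $H^1$
$$U_+w_\eps[f]=-i\big(w_\eps[f]+\eps\,w_\eps[\Omega_1f]+\eps^2w_\eps[\Omega_2f]\big)+O(\eps^3).$$}

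\pf By (2.2.1), $PT_\eps F_f=O(\eps^3)$ in $L^2(\{0\le t\le\pi\})$. By the energy inequality, the Cauchy data of $u_\eps[f]$ and of $T_\eps F_f$ at $t=\pi$ differ by $O(\eps^3)$ in $H^1\oplus L^2$.

The function $(T_\eps F_f)\circ\tau$ has the profile $F_f(s+\pi,-x,\lambda)$. This profile solves the same equation as $F_f$ modulo $\eps^3$, since $P_{-2}$, $P_{-1}$ and $P_0$ commute with $\tau$. Now $e^{-i\pi H}$ is $-i$ times the reflection $x\mapsto-x$. So the value of the profile at $s=0$ is $-i(1+\eps\Omega_1+\eps^2\Omega_2)f$, and uniqueness modulo $\eps^3$ gives
$$Uu_\eps[f]=-i\big(u_\eps[f]+\eps\,u_\eps[\Omega_1f]+\eps^2u_\eps[\Omega_2f]\big)+O(\eps^3)$$
in ${\cal H}$. Take the component $w_+$, and use (2.1.2) and (2.3.1c).\qed

\section{Proof of the Main Lemma}

\subsection{The first two symbols}

Compare (2.3.3) with (2.3.1b) for $A=U_+$. It follows that $\sigma_{U_+}(z)=-i$. The adapted metric depends on $z$, but by (2.1.2) the principal symbol does not depend on the metric chosen in the conformal class. Hence
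$$U_+=-i-B,$$
with $B$ classical of order $-1$. By (2.1.2) again, $b=\sigma_B$ does not depend on that choice either.

We return to a metric adapted to $z$. Equations (2.3.3) and (2.3.1b) now give
$$i\eps\,w_\eps[\Omega_1f]+i\eps^2w_\eps[\Omega_2f]=Bw_\eps[f]+O(\eps^3)=\eps^2b(z)\,w_\eps[\lambda^{-1}f]+o(\eps^2).$$
Apply (2.3.1a), first at order $\eps$ and then at order $\eps^2$. We obtain the following identities of operators on ${\cal S}$:
$$\Omega_1=0,\qquad\Omega_2=-i\,b(z)\,\lambda^{-1}.\leqno(3.1.1)$$

Conjugation by $e^{isH}$ commutes with $\lambda$ and $\partial_\lambda$. It acts on Weyl symbols in $(x,\xi)$ by a rotation, and it takes $x$ to
$$x_s=x\cos s+D\sin s .$$
Thus $\Omega_2=A_0+A_1\partial_\lambda$, where $A_0$ and $A_1$ are polynomials in $x,D$ with coefficients depending on $\lambda$. By (3.1.1), $A_1=0$ and $A_0$ is the scalar $-ib(z)/\lambda$. We may therefore compute $b(z)$ by evaluating the Weyl symbol of $A_0$ at $x=\xi=0$.

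The Weyl symbols of $x^4$, $x^3\partial_x$ and $x^2$ vanish at the origin, and so do their rotations. Hence $\tilde V_2$ contributes nothing.

For the double integral in (2.2.2), note that $[x_s,x_r]=-i\sin(s-r)$, and that
$$e^{px_s}e^{qx_r}=e^{px_s+qx_r}\,e^{pq[x_s,x_r]/2}$$
as formal series in $p,q$. Comparing coefficients of $p^3q^3$, we find that the Weyl symbol of $x_s^3x_r^3$ at the origin is
$$3!\,\Big(\frac{-i\sin(s-r)}2\Big)^3=\frac{3i}4\sin^3(s-r).$$
Since $\tilde V_1(s)\tilde V_1(r)=c(s)c(r)\,x_s^3x_r^3/(36\lambda)$, it follows that
$$b(z)=\frac1{48}\iint_{0<r<s<\pi}c(s)\,c(r)\sin^3(s-r)\,dr\,ds .\leqno(3.1.2)$$
By (1.2.1), this is (0.2).

\subsection{Positivity}

The identity $\Omega_1=0$ says that
$$\int_0^\pi c(s)\,(x\cos s+\xi\sin s)^3\,ds=0\qquad\mbox{for all }x,\xi .\leqno(3.2.1)$$
Since $c(s+\pi)=-c(s)$, we can write $c=\sum_{k\ {\rm odd}}c_ke^{iks}$. Then (3.2.1) means that $c_{\pm1}=c_{\pm3}=0$.

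Put
$$\Phi(s)=\int_0^sc(r)\sin^3(s-r)\,dr .$$
It satisfies $(\partial_s^2+1)(\partial_s^2+9)\Phi=6c$. Splitting the integral for $\Phi(s+\pi)$ at $r=\pi$ and using (3.2.1), we get $\Phi(s+\pi)=-\Phi(s)$. So for odd $k$ with $|k|\ge5$, the $k$th Fourier coefficient of $\Phi$ is $6c_k/((k^2-1)(k^2-9))$. Parseval's formula gives
$$b(z)=\frac1{48}\int_0^\pi c\,\Phi\,ds=\frac\pi8\sum_{k\ {\rm odd},\ |k|\ge5}\frac{|c_k|^2}{(k^2-1)(k^2-9)} .$$
All the weights are positive. Thus $b(z)\ge0$, and $b(z)=0$ if and only if $c\equiv0$. This proves the Main Lemma.\qed

\section{Proofs of Corollaries 1 and 2}

We use two results from [K.L.P.S]. For a compact operator $A$, let $\lambda_j(A)$ be its eigenvalues, repeated according to algebraic multiplicity and ordered by decreasing modulus. Let ${\cal L}_{1,\infty}$ be the ideal of operators whose singular values are $O(1/j)$. Neither result requires $A$ to be normal.

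\medskip

\noindent(A) (The spectral formula for the non-commutative residue.) If $A$ is a classical pseudodifferential operator of order $-d$ on a closed $d$-manifold, then $A\in{\cal L}_{1,\infty}$ and
$$\lim_{N\to\infty}\frac1{\log N}\sum_{j\le N}\lambda_j(A)=\frac1{d(2\pi)^d}\int_{S^*}\sigma_A .$$
The integral is taken with respect to Liouville measure on the unit cosphere bundle of any Riemannian metric.

\medskip

\noindent(B) ([K.L.P.S, Theorem 3.3].) For $A,A'\in{\cal L}_{1,\infty}$, the sums $\sum_{j\le N}(\lambda_j(A)-\lambda_j(A'))$ are bounded if and only if $A-A'$ is a finite sum of commutators of elements of ${\cal L}_{1,\infty}$ with bounded operators.

\bigskip

\noindent{\bf (4.1) Proof of Corollary 1}: By the Main Lemma, $U^2+1$ is compact. So the spectrum of $U$ outside $\{\pm i\}$ consists of eigenvalues of finite multiplicity, and the non-zero eigenvalues of $A=(U^2+1)^2$ are the numbers $(\mu_j^2+1)^2$. The corresponding generalized eigenvectors are smooth, so we may let $A$ act on $L^2\oplus L^2$.

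Modulo smoothing operators, $A={\rm diag}(A_+,A_-)$, where $A_\pm$ has order $-2$ and principal symbol $-4b(\pm z)^2$. A smoothing operator has summable eigenvalues, so by (B) it is a sum of commutators. Also
$$\begin{pmatrix}A_-&0\\0&-A_-\end{pmatrix}=\left[\begin{pmatrix}0&A_-\\0&0\end{pmatrix},\begin{pmatrix}0&0\\1&0\end{pmatrix}\right].$$
By (B), the eigenvalue sums of $A$ and of the scalar operator $A_++A_-$ therefore differ by $O(1)$. By (A), the limit is $\frac1{8\pi^2}\int_{S^*\Sigma}(-8b^2)$.\qed

\bigskip

\noindent{\bf (4.2) Proof of Corollary 2}: If the limit is zero, then $b\equiv0$. Every null geodesic meets $\Sigma$. So by the Main Lemma, $C(e,l,l)=0$ at every point of $X$, for every null vector $l$ and every unit vector $e\perp l$.

Let $Y$ be the Cotton--York tensor, obtained by applying the Hodge star to the first two arguments of $C$. It is symmetric and trace free. Since $*(e\wedge l)=\pm l$, we have $Y(l,l)=0$ for all null $l$. A quadratic form which vanishes on the null cone is a multiple of $g$. Hence $Y=0$ and $C=0$.\qed

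\section{Proof of Final Lemma}

Since $X$ is simply connected and locally conformally flat, Liouville's theorem provides a developing map, that is, a conformal local diffeomorphism $\Psi:X\to X_o$.

Each level sphere of $t$ is immersed by $\Psi$ as a spacelike surface. Its projection to the factor $S^2$ of $X_o$ is a local diffeomorphism between spheres, hence a diffeomorphism. Use this projection as the second coordinate on $X$. Then
$$\Psi(t,p)=(\psi(t,p),p),\qquad\partial_t\psi\ne0 .$$
After composing with a time reflection, we may assume that $\partial_t\psi>0$. Thus $\Psi$ is injective and preserves the time orientation, and its image meets each line $\R\times\{p\}$ in a non-empty interval.

Conformal maps preserve null geodesics and their conjugate points. Both models satisfy (0.1)(ii), so $\Psi\circ\tau=\tau_o\circ\Psi$. In particular the image of $\Psi$ is invariant under $\tau_o^{\pm2}$, which are the time translations by $\pm2\pi$. So each of the intervals is the whole line, and $\Psi$ is a conformal equivalence. This proves the Final Lemma, and with it Theorem I.\qed

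\section{Proof of Theorem II}

We first turn $g$ into a cyclic model. Let $r$ be the distance from a fixed point of $S^2$. Minkowski space is conformally equivalent to the diamond
$${\cal D}=\{|t-\pi/2|+r<\pi\}\subset X_o,\qquad x^0=\frac{\sin(t-\pi/2)}{\cos(t-\pi/2)+\cos r}.$$
The translates $\tau_o^k{\cal D}$ are pairwise disjoint.

The hypothesis is invariant under dilations, so we may assume that $K$ is as small as we like. Dilations leave $dx^0$ uniformly timelike, and $dt=2\,dx^0$ at the origin. So for small $K$, the form $dt$ is timelike for $g$. Transplant $g$ to ${\cal D}$ with the same conformal factor as $g_{Min}$, and repeat it on the translates of ${\cal D}$. The result is a cyclic model $(g',\tau_o)$, equal to the standard one outside $K'=\bigcup_k\tau_o^kK$. Let $U$ and $U_o$ be the two Floquet operators, regarded as operators on Cauchy data at $t=0$.

\stat{(6.1) Proposition}{$U-U_o$ is bounded from $H^1\oplus L^2$ to $H^{2+\delta}\oplus H^{1+\delta}$.}

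\pf Let $u$ and $u_o$ solve the two equations with the same Cauchy data. Their difference solves the standard equation with a source supported in $K'$. It is therefore supported in the $g_o$-futures of the sets $\tau_o^kK$ with $k\ge0$, and in the $g_o$-pasts of those with $k<0$. For small $K$, the only one of these sets which meets ${\cal D}$ is the future of $K$. So $u=u_o$ in ${\cal D}$ for $x^0<-\rho$, and the hypothesis applies.

Near $t=3\pi/4$, the support of $u-u_o$ lies in a compact subset of ${\cal D}\cap\{x^0>\rho\}$. Thus $u-u_o$ is of class $H^{2+\delta}$ there. It solves the homogeneous standard equation for $3\pi/4\le t\le\pi$, so its Cauchy data at $t=\pi$ lie in $H^{2+\delta}\oplus H^{1+\delta}$. Boundedness follows from the closed graph theorem.\qed

\bigskip

Next we check that the model lies in ${\cal Z}$. Take a null bicharacteristic, lying over $z\in T^*\Sigma-0$. Choose $u\in{\cal H}$ whose wave front set is the cone over this bicharacteristic, and whose Cauchy data are not in $H^{2+\delta}\oplus H^{1+\delta}$. The operator $U_o$ is an elliptic pseudodifferential system. So by (6.1), the Cauchy data of $Uu=u\circ\tau_o$ are singular at $z$. Since $\tau_o$ preserves each component of the characteristic set, it must preserve the light ray. This proves (0.1)(i). Along a ray which misses $K'$ we have $m=1$. Since $m$ is constant, (0.1)(ii) holds too.

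On a closed surface the inclusion $H^{1+\delta}\to L^2$ is Hilbert--Schmidt. By (6.1), the operator
$$U^2+1=U(U-U_o)+(U-U_o)U_o$$
is therefore Hilbert--Schmidt, and Weyl's inequality gives $\sum|\mu_j^2+1|^2<\infty$. Theorem I now provides a conformal diffeomorphism $\Psi:(X,g')\to X_o$.

On the connected set $X-K'$ we have $g'=g_o$. By Liouville's theorem, $\Psi$ agrees there with a conformal automorphism of $X_o$. After composing with the inverse of this automorphism, $\Psi$ is the identity outside $K'$, and it maps each component of $K'$ to itself. Its restriction to ${\cal D}$ is the required diffeomorphism $F$.\qed

\end{document}
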